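\documentclass{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sg}{\mathbb{S}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\title[The affine formula for operator-valued BNS volatility]
{An elementary proof of the affine formula for Ornstein-Uhlenbeck processes
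with operator-valued stochastic volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the formula of Benth, R\"udiger and S\"uss for the characteristic
functional of a Hilbert space-valued Ornstein-Uhlenbeck process with Barndorff-Nielsen and Shephard
stochastic volatility. Replacing the L\'evy noise by a step function turns the variance into a finite
sum of independent non-negative operators. Positivity of the variance and the affine formula are both
read off from this sum, and pass to the limit. The proof needs no stochastic integration with respect
to the L\'evy process, no stochastic Fubini theorem, no L\'evy-Khintchine representation and no moment
condition. We illustrate the formula with forward prices.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Ornstein-Uhlenbeck (OU) process
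$$
dX(t)=\mathcal{A}X(t)\,dt+\Y^{1/2}(t)\,dB(t)
$$
in a separable Hilbert space $H$, where $\mathcal{A}$ generates a $C_0$-semigroup and $B$ is a Wiener
process. The variance $\Y$ is a second OU process,
$$
d\Y(t)=\C\Y(t)\,dt+d\Le(t)\,,
$$
which lives in the Hilbert-Schmidt operators on $H$ and is driven by a L\'evy process $\Le$ with
non-negative definite increments. Equations of this kind describe forward curves in commodity markets
(see Benth and Kr\"uhner~\cite{BK}).

The scalar model is due to Barndorff-Nielsen and Shephard~\cite{BNS}, and is known as the BNS model.
Barndorff-Nielsen and Stelzer~\cite{BNSt} constructed matrix-valued variances, and Muhle-Karbe, Pfaffel
and Stelzer~\cite{MPS} used the transform of the resulting model for option pricing. The operator-valued
model was introduced by Benth, R\"udiger and S\"uss~\cite{BRS}. Their main result,
\cite[Prop.~3.2]{BRS}, states that the characteristic functional of $X(t)$ is exponentially affine in
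$X(0)$ and $\Y(0)$, provided that the noises are independent and a commutativity condition holds.
(We follow the numbering of the arXiv version.)

The proof in \cite{BRS} rests on the $L^2$-theory of L\'evy integrals in Hilbert space. This theory is
used to construct $\Y$, which is then shown to be self-adjoint and non-negative definite. To define $X$,
an expected trace is computed by differentiating the L\'evy-Khintchine formula. After conditioning on
$\Y$, the result follows from a stochastic Fubini theorem and the exponential formula for L\'evy
integrals. Cox, Karbach and Khedher~\cite[Thm.~3.3 and Prop.~4.1]{CKK} treat a larger class of variances,
with state-dependent jumps, by means of semimartingale calculus, generalised Riccati equations and Yosida
approximation. Karbach~\cite{Ka} handles an unbounded drift in the variance by Galerkin approximation.

We show that one approximation can take the place of all the L\'evy calculus in \cite{BRS}. If $\Le$ is
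replaced by its values on a grid, the variance becomes a finite sum of independent terms, each
self-adjoint and non-negative definite. Its time integral is again such a finite sum of independent
terms, so its Laplace transform is a finite product. As the grid is refined, the approximate variances
converge path by path, and bounded convergence gives the formula. Since no moments enter, the
square-integrability of $\Le$ assumed in \cite{BRS} can be dropped. We also correct a missing factor
in the printed formula, see Remark~\ref{rem:exponent}.

The individual devices are classical. Computing the transform of a L\'evy integral from Riemann sums
goes back at least to Lukacs~\cite{Lu} (see also Eberlein and Raible~\cite{ER}), and Jurek and
Vervaat~\cite{JV} define such integrals path by path through integration by parts. Riemann sums also
give positivity in \cite[Prop.~2.11]{BRS}, and Benth and Eyjolfsson~\cite{BE} write the variance as a
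finite sum when $\Le$ is compound Poisson. The conditioning on the variance is the same as in
\cite{BRS}. Our contribution is to discretise the noise \emph{before} integrating the variance in time,
so that a single elementary lemma serves the whole proof.

Section~2 constructs the variance and its approximation. The main result, Prop.~\ref{prop:main}, is
proved in Section~3, and Section~4 specialises it to forward prices.

\section{The operator-valued BNS variance}

We work on a filtered probability space $(\Omega,\mathcal{F},\{\mathcal{F}_t\}_{t\geq0},P)$ satisfying
the usual conditions. The space $H$ is real, with inner product $(\cdot,\cdot)_H$ and norm $|\cdot|_H$.
We write $\cH$ for the Hilbert space of Hilbert-Schmidt operators on $H$, and $\cH_+$ for the closed
convex cone of its self-adjoint, non-negative definite elements. For $g\in H$, let
$g^{\otimes2}=(g,\cdot)_H\,g$, so that $\langle\cU,g^{\otimes2}\rangle_{\cH}=(\cU g,g)_H$ for $\cU\in\cH$.

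Let $\C$ be a bounded linear operator on $\cH$, put $\Sg(t)=\exp(t\C)$, and fix $\Y_0\in\cH$. Let $\Le$
be an $\cH$-valued L\'evy process relative to the filtration, with c\`adl\`ag paths. The variance is the
solution of
\begin{equation}\label{eq:Y}
\Y(t)=\Y_0+\int_0^t\C\Y(s)\,ds+\Le(t)\,.
\end{equation}
For each path, $Z=\Y-\Le$ solves the ordinary differential equation $Z'=\C Z+\C\Le$. By variation of
constants, the unique locally bounded solution of \eqref{eq:Y} is therefore
\begin{equation}\label{eq:Ysol}
\Y(t)=\Sg(t)\Y_0+\Le(t)+\int_0^t\Sg(t-s)\C\Le(s)\,ds\,.
\end{equation}
This process is c\`adl\`ag, adapted, and measurable with respect to $\Le$.

For $n\in\N$, consider the independent and identically distributed increments
$\Delta_{n,k}=\Le(\frac{k+1}{n})-\Le(\frac kn)$, $k=0,1,\ldots$, and set
\begin{equation}\label{eq:Yn}
\Y_n(t)=\Sg(t)\Y_0+\sum_{0\leq k<nt}\Sg(t-k/n)\Delta_{n,k}\,.
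\end{equation}
Everything below follows from the next lemma.

\begin{lemma}\label{lem:approx}
For every path, $\Y_n(t)\to\Y(t)$ in $\cH$ for all $t\geq0$, and the $\Y_n$ are uniformly bounded on
bounded intervals.
\end{lemma}
\begin{proof}
Let $\Le_n(t)=\Le(\lceil nt\rceil/n)=\sum_{0\leq k<nt}\Delta_{n,k}$. Since
$\Sg(t-r)\cU=\cU+\int_r^t\Sg(t-s)\C\cU\,ds$, the sum $\Y_n$ is the right-hand side of \eqref{eq:Ysol}
with $\Le_n$ in place of $\Le$. As $\Le$ is c\`adl\`ag, $\Le_n\to\Le$ pointwise, and the $\Le_n$ are
uniformly bounded on bounded intervals. Now apply dominated convergence in \eqref{eq:Ysol}.
\end{proof}

Apart from the term $\Le_n(t)-\Le(t)$ in the last increment, which tends to zero, the sum in
\eqref{eq:Yn} is a Riemann sum for $\int_0^t\Sg(t-s)\,d\Le(s)$. Thus $\Y$ is the mild solution
considered in \cite{BRS}.

The lemma gives the affine property of the variance, \cite[Prop.~2.5]{BRS}, which we record although
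Section~3 does not use it. Let $\Psi_{\Le}$ be the characteristic exponent of $\Le$, that is, the
continuous function with $\E[\exp(\ii\langle\Le(t),\cT\rangle_{\cH})]=\exp(t\Psi_{\Le}(\cT))$.

\begin{proposition}\label{prop:cfY}
For $\cT\in\cH$ and $s\leq t$,
$$
\E\left[\e^{\ii\langle\Y(t),\cT\rangle_{\cH}}\,|\,\mathcal{F}_s\right]
=\exp\left(\ii\langle\Y(s),\Sg^*(t-s)\cT\rangle_{\cH}+\int_0^{t-s}\Psi_{\Le}(\Sg^*(u)\cT)\,du\right)\,.
$$
\end{proposition}
\begin{proof}
The process $\Y(s+\cdot)$ solves \eqref{eq:Y} with initial value $\Y(s)$ and a copy of $\Le$ that is
independent of $\mathcal{F}_s$. Hence we may take $s=0$. By \eqref{eq:Yn} and independence,
$$
\E\left[\e^{\ii\langle\Y_n(t),\cT\rangle_{\cH}}\right]
=\exp\Big(\ii\langle\Y_0,\Sg^*(t)\cT\rangle_{\cH}+\frac1n\sum_{0\leq k<nt}\Psi_{\Le}(\Sg^*(t-k/n)\cT)\Big)\,.
$$
Let $n\to\infty$ and use Lemma~\ref{lem:approx}.
\end{proof}

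From now on we assume that
\begin{enumerate}
\item[a)] $\Y_0\in\cH_+$,
\item[b)] $\Sg(t)(\cH_+)\subset\cH_+$ for all $t\geq0$, and
\item[c)] $\Le(t)-\Le(s)\in\cH_+$ almost surely, for all $s\leq t$.
\end{enumerate}
These conditions hold in the setting of \cite[Sect.~3]{BRS}. There, c) is expressed by saying that
$\Le$ has non-decreasing paths, and either $\Sg(t)$ or $\C$ preserves $\cH_+$. In the second case b)
follows from the exponential series.

\begin{proposition}\label{prop:pos}
Almost surely, $\Y_n(t)$ and $\Y(t)$ belong to $\cH_+$ for all $n\in\N$ and $t\geq0$.
\end{proposition}
\begin{proof}
Outside one null set, all $\Delta_{n,k}$ lie in $\cH_+$. Then so does every term of \eqref{eq:Yn}.
The cone is closed, so Lemma~\ref{lem:approx} gives the claim for $\Y$.
\end{proof}

Let $\cH_+^*$ be the set of $\cT\in\cH$ such that $\langle\cU,\cT\rangle_{\cH}\geq0$ for all
$\cU\in\cH_+$. The Laplace exponent of $\Le$ is
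\begin{equation}\label{eq:Lambda}
\Lambda_{\Le}(\cT)=\ln\E\left[\e^{-\langle\Le(1),\cT\rangle_{\cH}}\right]\,,\qquad\cT\in\cH_+^*\,.
\end{equation}
The random variable in brackets lies in $(0,1]$, so $\Lambda_{\Le}$ is finite, and it is continuous by
bounded convergence. Since $\Le(1)$ is a sum of $n$ independent copies of $\Delta_{n,k}$,
\begin{equation}\label{eq:increment}
\E\left[\e^{-\langle\Delta_{n,k},\cT\rangle_{\cH}}\right]=\e^{\Lambda_{\Le}(\cT)/n}\,.
\end{equation}

\begin{remark}
In finite dimensions, c) forces finite variation, and one can work with Stieltjes integrals as in
\cite{BNSt}. This fails in infinite dimensions (see also \cite{CKK}). If $\{e_k\}$ is orthonormal and
the $N_k$ are independent standard Poisson processes, then $\Le(t)=\sum_kk^{-1}N_k(t)e_k^{\otimes2}$ is
square-integrable and satisfies c), but its variation on $[0,t]$ is $\sum_kk^{-1}N_k(t)=\infty$ for
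$t>0$. Lemma~\ref{lem:approx} covers such processes.
\end{remark}

\section{The characteristic functional of the volatility-modulated process}

Let $B$ be an $H$-valued Wiener process relative to the filtration, with trace class covariance operator
$\cQ$. Let $\mathcal{A}$ generate the $C_0$-semigroup $\cS$ on $H$, and let $X_0\in H$. The process of
interest is the mild solution
\begin{equation}\label{eq:X}
X(t)=\cS(t)X_0+\int_0^t\cS(t-s)\Y^{1/2}(s)\,dB(s)\,.
\end{equation}
We use two basic properties of the It\^o integral (see Da Prato and Zabczyk~\cite[Ch.~4]{DZ}). It is
defined for predictable integrands $\Sigma$ with $\int_0^t\|\Sigma(s)\cQ^{1/2}\|_{\cH}^2\,ds<\infty$
almost surely. Moreover, the integrals of $\Sigma_n$ converge in probability to that of $\Sigma$ if
$\int_0^t\|(\Sigma_n(s)-\Sigma(s))\cQ^{1/2}\|_{\cH}^2\,ds\to0$ almost surely. As usual, a c\`adl\`ag
integrand is identified with its left-continuous version.

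By Prop.~\ref{prop:pos} and the continuity of the square root, $\Y^{1/2}$ is well-defined and c\`adl\`ag
in operator norm. As in \cite[Sect.~2.2]{CKK}, we have
$$
\|\cS(t-s)\Y^{1/2}(s)\cQ^{1/2}\|_{\cH}^2\leq\|\cS(t-s)\|_{\mathrm{op}}^2\,\|\Y(s)\|_{\cH}\,\tr(\cQ)\,.
$$
The right-hand side is bounded on $[0,t]$ for each path, so the integral in \eqref{eq:X} exists. If
$\Le$ is square-integrable, then $\E[\|\Y(s)\|_{\cH}]$ is locally bounded by \eqref{eq:Ysol}, and the
integral also exists in the $L^2$-sense of \cite{BRS}.

We can now prove the main result.

\begin{proposition}\label{prop:main}
Assume a)--c), and let $\Le$ and $B$ be independent. Suppose that
\begin{equation}\label{eq:comm}
\Y^{1/2}(s)\cQ\Y^{1/2}(s)=\cD^{1/2}\Y(s)\cD^{1/2}\,,\qquad s\geq0\,,
\end{equation}
for a bounded, self-adjoint, non-negative definite operator $\cD$ on $H$. For $f\in H$, put
$$
g(u)=\cD^{1/2}\cS^*(u)f\,,\qquad\psi(s)=\frac12\int_0^s\Sg^*(s-u)\big(g(u)^{\otimes2}\big)\,du\,.
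$$
Then $\psi$ takes values in $\cH_+^*$, and for every $t\geq0$,
\begin{equation}\label{eq:main}
\E\left[\e^{\ii(X(t),f)_H}\right]
=\exp\left(\ii(X_0,\cS^*(t)f)_H-\langle\Y_0,\psi(t)\rangle_{\cH}+\int_0^t\Lambda_{\Le}(\psi(s))\,ds\right)\,.
\end{equation}
\end{proposition}
\begin{proof}
The adjoint of a $C_0$-semigroup on a Hilbert space is strongly continuous, so $g$ and $\psi$ are
continuous. For $\cU\in\cH$ and $0\leq r\leq t$, the substitution $u=t-s$ gives
\begin{equation}\label{eq:onejump}
\frac12\int_r^t\langle\Sg(s-r)\cU,g(t-s)^{\otimes2}\rangle_{\cH}\,ds=\langle\cU,\psi(t-r)\rangle_{\cH}\,.
\end{equation}
By b), the integrand is non-negative when $\cU\in\cH_+$. Hence $\psi$ takes values in $\cH_+^*$.

First we integrate out $B$. With $v(s)=\Y^{1/2}(s)\cS^*(t-s)f$, we have
$$
(X(t),f)_H=(X_0,\cS^*(t)f)_H+I\,,\qquad I=\int_0^t(v(s),dB(s))_H\,.
$$
Let $v_m(s)=v(jt/m)$ for $jt/m<s\leq(j+1)t/m$, and let $I_m$ be the It\^o integral of this step process.
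Since $v$ is c\`adl\`ag, $v_m\to v$ in $L^2([0,t];H)$ for each path, and so $I_m\to I$ in probability.
Given $\Le$, the finite sum $I_m$ is centred Gaussian with variance $\int_0^t|\cQ^{1/2}v_m(s)|_H^2\,ds$,
because $B$ is independent of $\Le$. By bounded convergence and \eqref{eq:comm},
$$
\E[\e^{\ii I}]=\E[\e^{-V}]\,,\qquad
V=\frac12\int_0^t|\cQ^{1/2}v(s)|_H^2\,ds=\frac12\int_0^t\langle\Y(s),g(t-s)^{\otimes2}\rangle_{\cH}\,ds\,.
$$

Next, let $V_n$ be the last expression with $\Y_n$ in place of $\Y$. Then $V_n\to V$ by
Lemma~\ref{lem:approx}, and $V_n\geq0$ by Prop.~\ref{prop:pos}. Applying \eqref{eq:onejump} to each term
of \eqref{eq:Yn}, we get
$$
V_n=\langle\Y_0,\psi(t)\rangle_{\cH}+\sum_{0\leq k<nt}\langle\Delta_{n,k},\psi(t-k/n)\rangle_{\cH}\,.
$$
The summands are independent, so \eqref{eq:increment} yields
$$
\E[\e^{-V_n}]=\exp\Big(-\langle\Y_0,\psi(t)\rangle_{\cH}+\frac1n\sum_{0\leq k<nt}\Lambda_{\Le}(\psi(t-k/n))\Big)\,.
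$$
As $n\to\infty$, the left-hand side tends to $\E[\e^{-V}]$ by bounded convergence. The Riemann sum tends
to $\int_0^t\Lambda_{\Le}(\psi(s))\,ds$, since $\Lambda_{\Le}\circ\psi$ is continuous. This gives
\eqref{eq:main}.
\end{proof}

\begin{remark}\label{rem:exponent}
In \cite[Prop.~3.2]{BRS}, the last integrand in \eqref{eq:main} is printed as $\Psi_{\Le}(-\psi(s))$.
The calculation there uses this symbol for $\ln\E[\exp(\langle\Le(1),-\psi(s)\rangle_{\cH})]$, which is
$\Lambda_{\Le}(\psi(s))$. In terms of the analytically continued characteristic exponent, it should read
$\Psi_{\Le}(\ii\psi(s))$. Thus \eqref{eq:main} is the intended statement, and it is also in terms of the
Laplace exponent that \cite[Prop.~4.1]{CKK} is formulated. The literal reading is false. Take $H=\R$,
$\cQ=\cD=1$, $X_0=\Y_0=0$ and $\Le(t)=t$. Then $X(t)$ is a non-degenerate Gaussian variable for $t>0$,
whereas $\Psi_{\Le}(\cT)=\ii\cT$ would give it a characteristic function of modulus one.
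\end{remark}

\section{Application to forward prices}

For $\alpha>0$, let $H$ be the space of absolutely continuous functions $f$ on $\R_+$ with
$$
|f|_H^2=f(0)^2+\int_0^\infty\e^{\alpha x}f'(x)^2\,dx<\infty\,.
$$
On this space the shifts $\cS(u)f=f(\cdot+u)$ form a $C_0$-semigroup with generator
$\mathcal{A}=\partial/\partial x$, and for each $x\geq0$ there is $h_x\in H$ with $f(x)=(f,h_x)_H$ (see
Filipovi\'c~\cite[Ch.~5]{Fi}). As in \cite[Sect.~4]{BRS}, the value $X(t)(x)$ is the forward price at
time $t$ for delivery at time $t+x$.

Since $(f,\cS^*(u)h_x)_H=f(x+u)$ for all $f\in H$, we have $\cS^*(u)h_x=h_{x+u}$. Under the assumptions
of Prop.~\ref{prop:main}, the choice $f=\theta h_x$ with $\theta\in\R$ therefore gives
$$
\E\left[\e^{\ii\theta X(t)(x)}\right]
=\exp\left(\ii\theta X_0(t+x)-\theta^2\langle\Y_0,\psi_x(t)\rangle_{\cH}
+\int_0^t\Lambda_{\Le}(\theta^2\psi_x(s))\,ds\right)\,,
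$$
where $\psi_x(s)=\frac12\int_0^s\Sg^*(s-u)\big((\cD^{1/2}h_{x+u})^{\otimes2}\big)\,du$. This formula
remains valid when the jumps of the variance have infinite mean.

\end{document}
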